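\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\newcommand{\ud}{\,\mathrm{d}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\erf}{erf}
\newtheorem{prop}{Proposition}
\allowdisplaybreaks

\begin{document}

\title{Heat conduction in composite walls by reflection of contour integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Deconinck, Pelloni and Sheils used the Fokas Method to express the temperature in a one-dimensional composite wall by contour integrals. A short proof of their formulae is given. Integrals of this type form a class that is closed under the reflections of the method of images, so the interface and boundary conditions can be met by symmetry. Two semi-infinite layers require one reflection, and two finite layers require one $2\times2$ linear system. The argument also yields existence and uniqueness for bounded data, and it extends to any number of layers.
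\end{abstract}

\section{Introduction}

Consider a wall made of finitely many homogeneous layers in perfect thermal contact. If heat flows only across the wall, the temperature in layer $j$ obeys
\begin{equation}\label{heat}
u^j_t=\sigma_j^2u^j_{xx},\qquad u^j(x,0)=u^j_0(x),
\end{equation}
with a constant $\sigma_j>0$. Both $u^j$ and the flux $\sigma_j^2u^j_x$ are continuous from one layer to the next. Deconinck, Pelloni and Sheils \cite{DPS} solved this problem explicitly. Their main results, Propositions 1 and 2 of that paper, concern two semi-infinite layers and two finite layers with time-dependent Dirichlet data. We prove both, correcting some misprints that are listed after the statements.

Three routes to such formulae are known. The Fokas Method, used in \cite{DPS} and in later work \cite{CHK,Sheils,SheilsSmith}, starts from a solution assumed to exist. It eliminates the unknown interface values through global relations, and then shows that the integrals still containing the solution vanish. The transform route solves an ordinary differential equation in $x$ and then has to invert, or to verify the resulting integral up to the boundary \cite{Carslaw,CJ}; its resolvent form for graphs is in \cite{KPS}. The method of images, which for two media goes back to Sommerfeld \cite{Sommerfeld}, is immediate for one interface, but a finite layer produces infinitely many images.

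Here the reflection rules are applied to the contour integrals themselves. Translating such an integral multiplies its integrand by an exponential, so the rules close up into a finite linear system. No series is summed, and no integrand contains the unknown solution. The integrals are evaluated only at positive distance from their source, where they converge exponentially, and the values at the interfaces and faces are read off by symmetry. The ingredients are classical and are credited in the remarks. The contribution is their combination.

No function class is specified in \cite{DPS}. We take bounded measurable initial data, and boundary data continuous on $[0,\infty)$. A \emph{solution} is bounded for $0<t\le T$, for every $T$, and tends to $u_0$ almost everywhere as $t\downarrow0$. For $t>0$ it is continuous on the closed wall, and in each layer $u_t,u_x,u_{xx}$ are continuous up to every interface and every insulated face. No compatibility of the data at $t=0$ is needed.

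Section \ref{sec:ii} treats two semi-infinite layers and settles uniqueness for all the problems considered. Section \ref{sec:ff} treats two finite layers. The three-layer problems sketched in \cite{DPS} are solved in Section \ref{sec:more}.

\section{Two semi-infinite layers}\label{sec:ii}

Let $u^L$ and $u^R$ satisfy \eqref{heat} on $x<0$ and $x>0$ respectively. For $t>0$ we impose
\begin{gather}
u^L(0,t)=u^R(0,t),\qquad \sigma_L^2u_x^L(0,t)=\sigma_R^2u^R_x(0,t),\label{interface}\\
\lim_{x\to-\infty}u^L(x,t)=\gamma^L,\qquad \lim_{x\to\infty}u^R(x,t)=\gamma^R.\label{limits}
\end{gather}
The functions $v_0^j=u_0^j-\gamma^j$ are assumed to be integrable and to tend to zero at infinity. A hat on an initial datum denotes its Fourier transform over its own layer; for example, $\hat v_0^L(k)=\int_{-\infty}^0e^{-ikx}v_0^L(x)\ud x$. We write $\sigma_\pm=\sigma_L\pm\sigma_R$.

\paragraph{Reflection.}
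In layer $j$ put $y=|x|/\sigma_j$, $U_j(y,t)=u^j(x,t)$ and $\varphi_j(y)=u^j_0(x)$. The argument $t$ is often suppressed. Both equations become $U_t=U_{yy}$, and \eqref{interface} becomes
\[
U_L(0)=U_R(0),\qquad \sigma_LU_L'(0)+\sigma_RU_R'(0)=0.
\]
For a pair $v=(v_L,v_R)$ define
\[
\bar v=\frac{\sigma_Lv_L+\sigma_Rv_R}{\sigma_+},\qquad (Sv)_j=2\bar v-v_j,
\qquad\text{that is,}\qquad
S=\frac1{\sigma_+}\begin{pmatrix}\sigma_-&2\sigma_R\\2\sigma_L&-\sigma_-\end{pmatrix}.
\]
For the norm $\|v\|^2=\sigma_L|v_L|^2+\sigma_R|v_R|^2$, this is the orthogonal reflection in the line $v_L=v_R$. Hence $S$ is an isometry and $S^2=1$. If $I=(I_L,I_R)$ is any pair of functions smooth across $y=0$, then
\begin{equation}\label{rule}
U(y)=I(y)+SI(-y)
\end{equation}
satisfies the interface conditions. Indeed, $U_j(0)=2\bar I(0)$ does not depend on $j$, and $U_j'(0)=2I_j'(0)-2\bar I'(0)$ has weighted mean zero.

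Let $G(y,t)=(4\pi t)^{-1/2}e^{-y^2/4t}$. Extend $\varphi_j$ by zero outside its layer, and let
\[
h_j(y,t)=\int G(y-z,t)\varphi_j(z)\ud z,\qquad y\in\mathbb R,
\]
be its evolution on the whole line. Then $U(y)=h(y)+Sh(-y)$ solves the problem. It is bounded and satisfies the heat equation and the interface conditions. As $t\downarrow0$, we have $h(y)\to\varphi(y)$ almost everywhere and $h(-y)\to0$ for $y>0$. The limits \eqref{limits} follow by dominated convergence.

\paragraph{Contour form.}
Let $D^\pm=\{\lambda:\Re\lambda^2<0,\ \pm\Im\lambda>0\}$. Boundaries are oriented with the region on the left, so that $\int_{\partial D^+}g(\lambda)\ud\lambda=-\int_{\partial D^-}g(-\lambda)\ud\lambda$. For $y,t>0$,
\begin{equation}\label{gauss}
G(y,t)=\frac1{2\pi}\int_{-\infty}^\infty e^{i\lambda y-\lambda^2t}\ud\lambda
=\frac1{2\pi}\int_{\partial D^+}e^{i\lambda y-\lambda^2t}\ud\lambda,
\end{equation}
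because the integrand decays exponentially between the two contours. Replace $y$ by $y+z$ and integrate against an integrable function $\psi(z)$. Fubini's theorem gives
\begin{equation}\label{image}
\int_0^\infty G(y+z,t)\psi(z)\ud z=\frac1{2\pi}\int_{\partial D^+}e^{i\lambda y-\lambda^2t}
\left(\int_0^\infty e^{i\lambda z}\psi(z)\ud z\right)\ud\lambda.
\end{equation}

Now split $\varphi_j=\gamma^j+\psi_j$ on $y>0$. The constants contribute $\frac12\gamma^j\big(1+\erf(y/2\sqrt t)\big)$ to $h_j$, and therefore $\gamma^j+(\bar\gamma-\gamma^j)\big(1-\erf(y/2\sqrt t)\big)$ to $U_j$. The contribution of $\psi_j$ to $h_j(y)$ is the usual Fourier integral. Its contribution to $h_j(-y)$ is \eqref{image}, where the inner integral equals $\hat v_0^L(\lambda/\sigma_L)/\sigma_L$ for $j=L$ and $\hat v_0^R(-\lambda/\sigma_R)/\sigma_R$ for $j=R$. Substituting $\lambda=-\sigma_Lk$ in $U_L$ and $\lambda=\sigma_Rk$ in $U_R$ gives the formulae of Proposition \ref{prop:ii} below.

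\paragraph{Uniqueness.}
Consider any wall with finitely many layers, whose outer faces, if any, carry Dirichlet data or are insulated. Let $w$ be the real or imaginary part of the difference of two solutions on $0<t\le T$. For $\varepsilon>0$ put $Z=\max(w-\varepsilon,0)^3$. By convexity $Z_t\le\sigma_j^2Z_{xx}$ in each layer. Also $Z$ satisfies the interface conditions, vanishes near a Dirichlet face (locally uniformly in $t>0$), and has $Z_x=0$ at an insulated face.

Take a smooth $\chi\ge0$ of compact support with $\chi=1$ on $[-1,1]$. Let $\chi_N(x)=\chi(x/N)$, with $N$ so large that all interfaces and faces lie in $(-N,N)$. Two integrations by parts give
\[
\frac{\mathrm d}{\mathrm dt}\int Z\chi_N\ud x\le\sum_j\sigma_j^2\int_{\text{layer }j}Z\chi_N''\ud x\le\frac CN,
\]
with $C$ independent of $N$, since $Z$ is bounded. The integral on the left tends to zero as $t\downarrow0$, so it is at most $Ct/N$. Letting $N\to\infty$ gives $Z=0$. Thus $w\le\varepsilon$ for every $\varepsilon>0$. The same holds for $-w$, so $w=0$.

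\medskip
We have proved the first main result.

\begin{prop}\label{prop:ii}
The problem \eqref{heat}--\eqref{limits} has exactly one solution. It is
\begin{align*}
u^L(x,t)={}&\gamma^L+\frac{\sigma_R(\gamma^R-\gamma^L)}{\sigma_L+\sigma_R}\left(1+\erf\frac{x}{2\sigma_L\sqrt t}\right)
+\frac1{2\pi}\int_{-\infty}^\infty e^{ikx-(\sigma_Lk)^2t}\hat v_0^L(k)\ud k\\
&+\int_{\partial D^-}e^{ikx-(\sigma_Lk)^2t}\,
\frac{(\sigma_R-\sigma_L)\hat v_0^L(-k)-2\sigma_L\hat v_0^R(k\sigma_L/\sigma_R)}{2\pi(\sigma_L+\sigma_R)}\ud k,\\
u^R(x,t)={}&\gamma^R+\frac{\sigma_L(\gamma^L-\gamma^R)}{\sigma_L+\sigma_R}\left(1-\erf\frac{x}{2\sigma_R\sqrt t}\right)
+\frac1{2\pi}\int_{-\infty}^\infty e^{ikx-(\sigma_Rk)^2t}\hat v_0^R(k)\ud k\\
&+\int_{\partial D^+}e^{ikx-(\sigma_Rk)^2t}\,
\frac{(\sigma_R-\sigma_L)\hat v_0^R(-k)+2\sigma_R\hat v_0^L(k\sigma_R/\sigma_L)}{2\pi(\sigma_L+\sigma_R)}\ud k.
\end{align*}
\end{prop}

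\noindent{\bf Remarks.}
\begin{itemize}
\item This is Proposition 1 of \cite{DPS}. The arXiv version omits two hats and prints $1-\erf$ in $u^L$. That sign contradicts \eqref{limits}, and the derivation there has $1+\erf$.

\item The solution $h(y)+Sh(-y)$ is classical \cite{CJ,Sommerfeld}. It is also the semigroup of skew Brownian motion; see \cite{Lejay}, and \cite{BR} for a treatment by images. This section only observes that \eqref{gauss} turns it into the formula of \cite{DPS}. The uniqueness proof is a standard truncation argument. A comparison of images with the Fokas Method on a homogeneous half-line is made in \cite{FbA}.
\end{itemize}

\section{Two finite layers}\label{sec:ff}

Now let the layers be $-a<x<0$ and $0<x<b$. We keep \eqref{heat} and \eqref{interface}, and replace \eqref{limits} by
\begin{equation}\label{faces}
\alpha_1u^L(-a,t)=f^L(t),\qquad \alpha_3u^R(b,t)=f^R(t),\qquad t>0,
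\end{equation}
where $\alpha_1\alpha_3\ne0$. These are the conditions under which Proposition 2 of \cite{DPS} is derived. In the variable $y$ the layers have lengths $\ell_L=a/\sigma_L$ and $\ell_R=b/\sigma_R$. The outer faces have temperatures $g_L=f^L/\alpha_1$ and $g_R=f^R/\alpha_3$. Fix $T>0$ and let $t\le T$.

\paragraph{Waves.}
Let $D_0^\pm=D^\pm\cap\{|\lambda|>1\}$. Call $A(\lambda)$ an \emph{amplitude} if it is analytic for $\Im\lambda>0$ and grows at most polynomially in the closure of $D_0^+$. Its \emph{wave} is
\[
W[A](y,t)=\frac1{2\pi}\int_{\partial D_0^+}e^{i\lambda y-\lambda^2t}A(\lambda)\ud\lambda,\qquad y>0,\ t\in\mathbb R.
\]
By Cauchy's theorem the radius $1$ can be replaced by any other. We need three facts.

(a) \emph{A wave is a smooth solution of the heat equation that vanishes for $t\le0$. It is bounded for $y\ge y_0>0$, $|t|\le T$, and tends to zero as $y\to\infty$.} On the two rays of the contour, $|e^{i\lambda y-\lambda^2t}|=e^{-y|\lambda|/\sqrt2}$. This gives the bound and the decay, and justifies differentiation under the integral. For $t\le0$ the same quantity bounds $|e^{i\lambda y-\lambda^2t}|$ throughout $D_0^+$, so closing the contour there gives zero.

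(b) \emph{Translates of waves are waves, and so is $h_j$ outside its layer.} Put
\[
E_j=e^{i\lambda\ell_j},\qquad m_j=\int_0^{\ell_j}e^{i\lambda z}\varphi_j(z)\ud z,\qquad
n_j=\int_0^{\ell_j}e^{i\lambda(\ell_j-z)}\varphi_j(z)\ud z.
\]
These are bounded amplitudes. For $y,t>0$, the definition of $W$ and \eqref{image} give
\[
W[A](\ell_j+y)=W[E_jA](y),\qquad h_j(-y)=W[m_j](y),\qquad h_j(\ell_j+y)=W[n_j](y).
\]

(c) \emph{The amplitude $F_j=-2i\lambda\int_0^Te^{\lambda^2s}g_j(s)\ud s$ has a bounded wave with boundary value $g_j$.} For any amplitude $A$, Fubini's theorem gives
\begin{equation}\label{duhamel}
W[AF_j](y,t)=-2\int_0^Tg_j(s)\,\partial_yW[A](y,t-s)\ud s.
\end{equation}
By (a), only $s<t$ contributes. Take $A=1$, so that $W[A]=G$ at positive times, and substitute $\xi=y/(2\sqrt{t-s})$. Then
\[
W[F_j](y,t)=\frac2{\sqrt\pi}\int_{y/2\sqrt t}^\infty e^{-\xi^2}g_j\!\left(t-\frac{y^2}{4\xi^2}\right)\ud\xi.
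\]
This is bounded. By dominated convergence it extends continuously to $y=0$, $t>0$, with value $g_j(t)$.

\paragraph{Reflection.}
Add to the free evolution one wave from each end of the layer:
\begin{equation}\label{ansatz}
U_j(y)=h_j(y)+W[p_j](y)+W[q_j](\ell_j-y),\qquad 0<y<\ell_j.
\end{equation}
By (a), the heat equation and the initial condition hold for any amplitudes $p_j,q_j$. With $E=\operatorname{diag}(E_L,E_R)$, we claim that the remaining conditions hold if
\begin{equation}\label{system}
p=S(m+Eq),\qquad q=F-(n+Ep).
\end{equation}

For the interface, let $I_j(y)=h_j(y)+W[q_j](\ell_j-y)$, which is smooth for all $y<\ell_j$. By (b), $I(-y)=W[m+Eq](y)$ for $y>0$. The first equation in \eqref{system} therefore says that $U(y)=I(y)+SI(-y)$. This is \eqref{rule}.

For the outer faces, let $J_j(y)=h_j(y)+W[p_j](y)$, which is smooth for all $y>0$. By (b), $J_j(\ell_j+\eta)=W[n_j+E_jp_j](\eta)$ for $\eta>0$. The second equation therefore says that
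\[
U_j(\ell_j-\eta)=J_j(\ell_j-\eta)-J_j(\ell_j+\eta)+W[F_j](\eta).
\]
By (c), this tends to $g_j(t)$ as $\eta\downarrow0$. These two expressions for $U_j$, each used on the adjacent half of the layer, also show that $U_j$ is bounded. The claim follows.

Eliminating $q$ from \eqref{system} and using $S^2=1$ leaves
\begin{equation}\label{two}
(S+E^2)p=c,\qquad c=m-En+EF.
\end{equation}
The matrix $S$ is an isometry, while $\|E^2\|<1$ for $\Im\lambda>0$, uniformly on the closure of $D_0^+$. Hence $(S+E^2)^{-1}$ is analytic in the upper half-plane and bounded on that closure. So \eqref{system} has a solution in amplitudes, and \eqref{ansatz} solves the problem. Uniqueness was shown in Section \ref{sec:ii}.

\paragraph{Contour form.}
It remains to write \eqref{ansatz} in the original variables. We have $\det(S+E^2)=\Delta/(\pi\sigma_+)$, where
\[
\Delta(\lambda)=\pi\big(\sigma_+(E_L^2E_R^2-1)+\sigma_-(E_R^2-E_L^2)\big).
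\]
Cramer's rule gives
\[
p_L=\frac\pi\Delta\big((\sigma_+E_R^2-\sigma_-)c_L-2\sigma_Rc_R\big),\qquad
p_R=\frac\pi\Delta\big((\sigma_+E_L^2+\sigma_-)c_R-2\sigma_Lc_L\big).
\]
Since $n_j(\lambda)=E_jm_j(-\lambda)$ and $F$ is odd, $c(-\lambda)=-E^{-2}c(\lambda)$. Equation \eqref{two} at $-\lambda$ thus reads $(S+E^2)Sp(-\lambda)=-c(\lambda)$. Consequently
\[
-p(-\lambda)=Sp=c-E^2p=m+Eq.
\]
Use this to eliminate $Eq$ from the last term of \eqref{ansatz}, and replace $\lambda$ by $-\lambda$ in that term:
\[
U_j(y)=h_j(y)+\frac1{2\pi}\int_{\partial D_0^+}e^{i\lambda y-\lambda^2t}p_j(\lambda)\ud\lambda
+\frac1{2\pi}\int_{\partial D_0^-}e^{i\lambda y-\lambda^2t}\big(p_j(\lambda)+m_j(-\lambda)\big)\ud\lambda.
\]
By \eqref{duhamel} and (a), the limit $T$ in $F$ may be replaced by $t$. Finally, substitute $\lambda=-\sigma_Lk$ for $j=L$ and $\lambda=\sigma_Rk$ for $j=R$. With $C_j=\sigma_jc_j$, $N_L=\sigma_L(c_L-E_L^2p_L)/2\pi$ and $N_R=\sigma_Rp_R/2\pi$, this gives the second main result.

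\begin{prop}\label{prop:ff}
Let $E_L=e^{i\lambda a/\sigma_L}$, $E_R=e^{i\lambda b/\sigma_R}$ and $\hat f^j(\omega,t)=\int_0^te^{\omega s}f^j(s)\ud s$. Define
\begin{align*}
C_L&=\hat u_0^L(\lambda/\sigma_L)-E_L^2\,\hat u_0^L(-\lambda/\sigma_L)-2i\lambda\sigma_LE_L\,\hat f^L(\lambda^2,t)/\alpha_1,\\
C_R&=\hat u_0^R(-\lambda/\sigma_R)-E_R^2\,\hat u_0^R(\lambda/\sigma_R)-2i\lambda\sigma_RE_R\,\hat f^R(\lambda^2,t)/\alpha_3,
\end{align*}
\[
N_L(\lambda)=\frac{2\sigma_LE_L^2C_R-(\sigma_+-\sigma_-E_R^2)C_L}{2\Delta(\lambda)},\qquad
N_R(\lambda)=\frac{(\sigma_+E_L^2+\sigma_-)C_R-2\sigma_RC_L}{2\Delta(\lambda)}.
\]
The problem \eqref{heat}, \eqref{interface}, \eqref{faces} has exactly one solution. It is
\begin{align*}
u^L(x,t)={}&\frac1{2\pi}\int_{-\infty}^\infty e^{ikx-(\sigma_Lk)^2t}\hat u_0^L(k)\ud k
+\int_{\partial D_0^-}e^{ikx-(\sigma_Lk)^2t}N_L(\sigma_Lk)\ud k\\
&+\int_{\partial D_0^+}e^{ikx-(\sigma_Lk)^2t}\left(N_L(\sigma_Lk)-\frac{\hat u_0^L(k)}{2\pi}\right)\ud k,\qquad -a<x<0,\\
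u^R(x,t)={}&\frac1{2\pi}\int_{-\infty}^\infty e^{ikx-(\sigma_Rk)^2t}\hat u_0^R(k)\ud k
+\int_{\partial D_0^+}e^{ikx-(\sigma_Rk)^2t}N_R(\sigma_Rk)\ud k\\
&+\int_{\partial D_0^-}e^{ikx-(\sigma_Rk)^2t}\left(N_R(\sigma_Rk)+\frac{\hat u_0^R(k)}{2\pi}\right)\ud k,\qquad 0<x<b.
\end{align*}
\end{prop}

\noindent{\bf Remarks.}
\begin{itemize}
\item The denominators in \cite{DPS} are $\Delta_j(k)=\Delta(\sigma_jk)$. Collecting the coefficient of each transform above reproduces Proposition 2 of that paper term by term, apart from four misprints in the arXiv version.
\begin{enumerate}
\item Both integrals over the real line lack the factor $1/2\pi$.
\item In $u^L$, the $\hat f^R$ integral over $\partial D_0^+$ has an extra factor $1+\sigma_L\sigma_R$.
\item In $u^R$, the $\hat f^R$ numerator lacks a factor $\sigma_R$ in its first term on $\partial D_0^+$, and a factor $\sigma_L+\sigma_R$ in its second term on $\partial D_0^-$.
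\item In $u^R$, the contours $\partial D_0^\pm$ of the two $\hat u_0^R(k)$ integrals are interchanged.
\end{enumerate}

\item The derivation in \cite{DPS} uses four global relations and the reality of the zeros of $\Delta$, and it removes sixteen integrals containing the unknown solution. Here the only unbounded contours to be moved are those in \eqref{gauss} and (a). The inequality $\|E^2\|<1$ replaces the study of $\Delta$.

\item Fitting contour integrals to a conduction problem is an idea of Carslaw \cite{Carslaw}. The formula in (c) is the classical half-line solution \cite{CJ}, and the exchange of $T$ and $t$ is familiar from the Fokas Method \cite{FbA}. Systems like \eqref{system}, with an isometric scattering matrix, give the resolvent on metric graphs \cite{KPS}. Expanding $(S+E^2)^{-1}$ in powers of $E$ would list the classical images, but the proof does not need them.
\end{itemize}

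\section{Further problems}\label{sec:more}

Consider any finite number of layers, the outer ones possibly semi-infinite. Each outer face either carries Dirichlet data or is insulated. Label the finite ends of the layers by $\nu$, so that each interface has two labels. Let $\sigma_\nu$ be the constant of the layer containing $\nu$, and let $y_\nu$ be the distance from $\nu$ into that layer, divided by $\sigma_\nu$. Define $m_\nu$ as in (b), using the coordinate $y_\nu$. It is a bounded amplitude even for a semi-infinite layer, because $\Im\lambda\ge1/\sqrt2$ on $\overline{D_0^+}$; for the same reason (b) still holds.

If the layer has scaled length $\ell<\infty$ and other end $\nu'$, put $(\mathcal Ep)_\nu=e^{i\lambda\ell}p_{\nu'}$. Otherwise put $(\mathcal Ep)_\nu=0$. Let $\mathcal S$ act as the matrix $S$ of the adjacent materials at each interface, as $-1$ at a Dirichlet face, and as $+1$ at an insulated face. Let $F_\nu$ be as in (c) at a Dirichlet face, and zero elsewhere. In each layer set
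\begin{equation}\label{general}
u=h+\sum_{\nu\text{ an end of the layer}}W[p_\nu](y_\nu,t),
\end{equation}
where $h$ is the whole-line evolution of the initial datum of that layer.

The terms other than $W[p_\nu]$ form a function $I_\nu(y_\nu)$ that is smooth across $y_\nu=0$. By (b), $I_\nu(-y)=W[(m+\mathcal Ep)_\nu](y)$. If $p=\mathcal S(m+\mathcal Ep)+F$, then near the ends $u$ equals $I(y)+\mathcal SI(-y)+W[F](y)$. This is \eqref{rule} at an interface, an even function at an insulated face, and an odd function plus $W[F_\nu]$ at a Dirichlet face. So $u$ is bounded and satisfies all the conditions, as before. In the norm $(\sum_\nu\sigma_\nu|p_\nu|^2)^{1/2}$, the map $\mathcal S$ is an isometry and $\|\mathcal E\|<1$ for $\Im\lambda>0$, uniformly on $\overline{D_0^+}$. The system for $p$ is therefore solvable in amplitudes. Together with uniqueness, this proves the following.

\begin{prop}\label{prop:n}
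The layered problem has exactly one solution, namely \eqref{general} with
\[
p=(1-\mathcal S\mathcal E)^{-1}(\mathcal Sm+F).
\]
\end{prop}

\subsection{Three layers on the whole line}

Let the middle layer $M$ be $-a<x<a$. Index the two interfaces by $j\in\{L,R\}$, with $j'$ the other one. Put $r_j=(\sigma_M-\sigma_j)/(\sigma_M+\sigma_j)$ and $E_M=e^{2i\lambda a/\sigma_M}$. At interface $j$, write $p_j,m_j$ for the amplitudes $p_\nu,m_\nu$ on the outer side, and $s_j,\mu_j$ for those on the inner side. The system is
\begin{equation}\label{three}
s_j=r_j(\mu_j+E_Ms_{j'})+(1-r_j)m_j,\qquad p_j=(1+r_j)(\mu_j+E_Ms_{j'})-r_jm_j.
\end{equation}
Hence
\[
s_j=\frac{d_j+r_jE_Md_{j'}}{1-r_Lr_RE_M^2},\qquad d_j=r_j\mu_j+(1-r_j)m_j.
\]
By (a), the solution tends to zero at infinity if the initial data do. Proposition 3 of \cite{DPS} is the case $\mu_L=\mu_R=m_R=0$, with $m_L=e^{-i\lambda a/\sigma_L}\hat u_0^L(\lambda/\sigma_L)/\sigma_L$.

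\subsection{Three finite layers}

Let the outer faces be insulated, as in \cite{DPS}. Let $E_j=e^{i\lambda\ell_j}$ for $j=L,M,R$, where $\ell_j$ is the scaled length of layer $j$. The wave from outer face $j$ has amplitude $n_j+E_jp_j$. So \eqref{three} holds with $m_j$ replaced by $\tilde m_j+E_j^2p_j$, where $\tilde m_j=m_j+E_jn_j$. Solving gives
\[
p_j=\frac{(1+r_j)(\mu_j+E_Ms_{j'})-r_j\tilde m_j}{1+r_jE_j^2},\qquad
s_j=\frac{d_j+\rho_jE_Md_{j'}}{1-\rho_L\rho_RE_M^2},
\]
where now
\[
\rho_j=\frac{r_j+E_j^2}{1+r_jE_j^2},\qquad d_j=\rho_j\mu_j+\frac{(1-r_j)\tilde m_j}{1+r_jE_j^2}.
\]
These two subsections solve, for general initial data, the problems of Section 4 and the supplement of \cite{DPS}. We have not compared them term by term with the long expansions printed in Propositions 4--6 there.

\begin{thebibliography}{99}

\bibitem{BR} A.~Bobrowski and E.~Ratajczyk. On pairs of complementary transmission conditions and on approximation of skew Brownian motion by snapping-out Brownian motions. arXiv:2303.10041, 2023.

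\bibitem{Carslaw} H.~S. Carslaw. \emph{Introduction to the Mathematical Theory of the Conduction of Heat in Solids}. Macmillan, London, 2nd edition, 1921.

\bibitem{CJ} H.~S. Carslaw and J.~C. Jaeger. \emph{Conduction of Heat in Solids}. Oxford University Press, 2nd edition, 1959.

\bibitem{CHK} A.~Chatziafratis, G.~Hwang, and G.~Karali. Analytical solution of general interface problems for reaction-advection-diffusion equations. arXiv:2611.31226, 2026.

\bibitem{DPS} B.~Deconinck, B.~Pelloni, and N.~E. Sheils. Non-steady-state heat conduction in composite walls. \emph{Proc. R. Soc. A}, 470(2165):20130605, 2014. arXiv:1402.3007.

\bibitem{FbA} A.~S. Fokas and D.~ben-Avraham. A generalization of both the method of images and of the classical integral transforms. arXiv:cond-mat/0307020, 2003.

\bibitem{KPS} V.~Kostrykin, J.~Potthoff, and R.~Schrader. Heat kernels on metric graphs and a trace formula. \emph{Contemp. Math.}, 447:175--198, 2007.

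\bibitem{Lejay} A.~Lejay. On the constructions of the skew Brownian motion. \emph{Probab. Surv.}, 3:413--466, 2006.

\bibitem{Sheils} N.~E. Sheils. Multilayer diffusion in a composite medium with imperfect contact. arXiv:1610.02945, 2016.

\bibitem{SheilsSmith} N.~E. Sheils and D.~A. Smith. Heat equation on a network using the Fokas method. arXiv:1503.05228, 2015.

\bibitem{Sommerfeld} A.~Sommerfeld. Zur analytischen Theorie der W\"armeleitung. \emph{Math. Ann.}, 45:263--277, 1894.

\end{thebibliography}

\end{document}
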